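\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\last}{\operatorname{last}}
\newcommand{\nxt}{\operatorname{next}}

\title{Maximizing Nash Social Welfare in\\ Personalized 2-Value Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to additive agents, each of whom uses two values of her own. Akrami et al.\ showed that, when all agents have the same ratio between the two values and the same entitlement, the Nash social welfare (NSW) can be maximized in polynomial time if the ratio is a multiple of $1/2$, and that the problem is NP-hard otherwise.

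We extend this characterization to arbitrary sets of ratios. Our main result is a polynomial-time algorithm for instances in which every agent has her own ratio, either a multiple of $1/2$ or infinite. The ratios are part of the input, and neither their number nor their size is restricted. We then allow arbitrary entitlements. Here we give an exact polynomial-time algorithm for every fixed finite set of such ratios, and a fully polynomial randomized approximation scheme for unrestricted ones. Admitting any other ratio makes all of these problems APX-hard.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among agents with additive valuations, the Nash social welfare (NSW), the geometric mean of the utilities, is a standard way to balance fairness and efficiency. Its maximizers are Pareto-optimal and envy-free up to one good, Caragiannis et al.~\cite{CKMPSW}. Finding one is APX-hard, Lee~\cite{Lee}, so exact algorithms need restricted valuations. The basic tractable class is that of binary valuations, Barman et al.~\cite{BKV}, and it remains tractable when the agents have different entitlements, Suksompong and Teh~\cite{ST}.

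Akrami et al.~\cite{Akrami} settled the next class, in which all values lie in $\{1,s\}$ for a fixed rational $s>1$. They gave polynomial-time algorithms when $2s$ is an integer and proved NP-hardness for every other $s$. The hard cases are even APX-hard~\cite{AkramiConf,FVZ}.

These algorithms need the agents to be alike in two ways: they share the ratio $s$, and they have equal entitlements. In a \emph{personalized} 2-value instance, each agent $i$ has her own ratio $s_i$. Such instances have been studied for their fairness and efficiency properties, Jin and Tao~\cite{JT} and Lin et al.~\cite{LWZ}. To our knowledge, no polynomial-time algorithm for maximizing NSW was known for two different finite ratios, or for a finite ratio with unequal entitlements, even if the ratios are integers.

\subsection{Our Contribution}

We show that the border of tractability is unaffected by mixing ratios. A binary agent has ratio $\infty$. We call an instance \emph{half-integral} if each ratio is a multiple of $1/2$ or is $\infty$; in particular, integer ratios are allowed. Numbers are encoded in binary unless we say otherwise.

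\begin{theorem}\label{thm:main}
A maximum NSW allocation of a personalized half-integral instance can be computed in polynomial time.
\end{theorem}

Given positive rational entitlements $w_i$, the \emph{weighted} NSW of utilities $u_i$ is $(\prod_i u_i^{w_i})^{1/\sum_i w_i}$.

\begin{theorem}\label{thm:weighted}
For every fixed $\Delta$, an allocation of maximum weighted NSW can be computed in polynomial time for personalized half-integral instances whose finite ratios are at most $\Delta$.
\end{theorem}

Each of the two theorems contains both algorithmic theorems of~\cite{Akrami}. When entitlements and ratios are both unrestricted, we obtain an approximation scheme.

\begin{theorem}\label{thm:scheme}
For personalized half-integral instances, a randomized algorithm finds with probability at least $1/2$ an allocation whose weighted NSW is at least $1-\varepsilon$ times the optimum. Its running time is polynomial in the input size and $1/\varepsilon$.
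\end{theorem}

Together with the hardness results for a single ratio~\cite{Akrami,AkramiConf,FVZ}, the theorems classify all sets of ratios.

\begin{corollary}
Let $R\subseteq\mathbb{Q}_{>1}\cup\{\infty\}$, and consider the instances whose ratios lie in $R$. If every finite member of $R$ is a multiple of $1/2$, then NSW can be maximized in polynomial time. Moreover, weighted NSW has a fully polynomial randomized approximation scheme and, for finite $R$, an exact polynomial-time algorithm. For all other $R$, both problems are APX-hard.
\end{corollary}

We do not obtain an exact algorithm in the setting of Theorem~\ref{thm:scheme}. Proposition~\ref{prop:barrier} shows that such an algorithm would solve an exact matroid problem for which we know only pseudopolynomial methods. Our running times have large exponents, which we have not tried to reduce.

\subsection{Our Techniques}

A good is \emph{heavy} for an agent if it has her higher value, and \emph{light} otherwise. The algorithms of~\cite{Akrami} first spread the heavy goods as evenly as possible. With different ratios, this can be the wrong thing to do.

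\begin{example}
Two agents have ratios $2$ and $3$. Two goods are heavy for both, and four are light for both. Giving one heavy good to each agent yields a product of at most $4\cdot5$. The optimum is $4\cdot 6$, and it gives both heavy goods to the second agent.
\end{example}

\paragraph{Two orders instead of one:}
We regard the $j$-th heavy good of agent $i$ as a \emph{slot}. The sets of slots that can be filled simultaneously form a matroid. Let $y$ be the highest value of a bundle that contains a light good. A slot is \emph{red} if $s_ij\le y$, so that filling it saves light goods. It is \emph{blue} otherwise, so that filling it lifts the agent above $y$. Each color has a natural order of preference, but red and blue slots are not directly comparable.

Our main structural result is that an optimal allocation is greedy for \emph{some} interleaving of the two orders, up to ties among a constant number of slot classes. A dynamic program finds the interleaving, and a matching problem with parity constraints resolves each tie.

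\paragraph{Entitlements:}
The difference between two Pareto-optimal allocations splits into exchanges that each change the utilities of only $O(\Delta)$ agents. An exchange may change the \emph{bundles} of many more agents, but a matching computation can find it. Hence local search in the space of utility vectors reaches a global optimum.

\subsection{Further Related Work}

The use of parity matchings, and of walks with hinges, for this problem comes from~\cite{Akrami} and from Mehlhorn's simplified proof~\cite{Mehlhorn}. Our gadgets are of the kind used for general factors, Cornu\'ejols~\cite{Cornuejols}. Cousins et al.~\cite{CVZ} maximize NSW for 2-value submodular valuations with a common integer ratio. Vu et al.~\cite{VNER} maximize the minimum utility for a common half-integer ratio by weighted matching; Lemma~\ref{lem:targets} extends their feasibility test to individual ratios and targets. Jin and Tao~\cite{JT} test Pareto optimality for personalized integer ratios, using trades of one heavy good for several light ones. We use such trades too, and Lemma~\ref{lem:targets} extends their result to half-integers.

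Bounding the size of an exchange by a zero-sum argument is a standard idea in integer programming; see Eisenbrand et al.~\cite{ERW} for matroids. For general additive valuations, the known approximation factors are $e^{1/e}+\varepsilon$ with entitlements, Feng and Li~\cite{FL}, and a constant below $e^{1/e}$ without them, Viswanathan~\cite{Vis}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the matroid and the matching subroutine. Sections~\ref{sec:main}, \ref{sec:weighted}, and~\ref{sec:scheme} prove Theorems~\ref{thm:main}, \ref{thm:weighted}, and~\ref{thm:scheme}, respectively.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n$ agents, and there are $m\ge n$ goods. Scaling a valuation affects neither optimal allocations nor approximation factors. So agent $i$ has either values $\{1,s_i\}$ with $s_i\in\{3/2,2,5/2,\dots\}$, or values $\{0,1\}$. We write $h(S)=\sum_{i\in S}h_i$, and $e_i$ is the $i$-th unit vector.

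\subsection{Slots and Solutions}

A \emph{slot} is a pair $(i,j)$ with $i\in N$ and $1\le j\le m$; we call $j$ its \emph{index}. It is adjacent to the goods that are heavy for $i$. A set of slots is \emph{independent} if it can be matched into the goods. This defines a transversal matroid~\cite{Schrijver} in which the slots of one agent are interchangeable.

For $h\in\{0,\dots,m\}^N$, let $X(h)=\{(i,j):j\le h_i\}$. We call $h$ \emph{feasible} if $X(h)$ is independent. Let $\Gamma(S)$ be the set of goods that are heavy for some agent in $S$. By Hall's theorem, $h$ is feasible if and only if $h(S)\le|\Gamma(S)|$ for all $S\subseteq N$.

A \emph{solution} is a pair $(h,\ell)$ of nonnegative integer vectors such that $h$ is feasible, $h(N)+\ell(N)\le m$, and $\ell_i=0$ for binary agents. Its utilities are $u_i=s_ih_i+\ell_i$, or $u_i=h_i$ for a binary agent. Every allocation gives a solution with the same utilities. Conversely, a solution gives an allocation with at least its utilities: match $X(h)$, and use the other goods as light goods. It therefore suffices to optimize over solutions.

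For feasible $h$, we write $p\to q$ if $p\ne q$, $h_p\ge1$, and $h-e_p+e_q$ is feasible.

\begin{lemma}\label{lem:exchange}
Let $i\to k$ and $p\to q$. If $i=q$ and $p\ne k$, then $p\to k$. If the four agents are distinct, then $h-e_i+e_k-e_p+e_q$ is feasible, or both $i\to q$ and $p\to k$ hold.
\end{lemma}
\begin{proof}
The slack $\sigma(S)=|\Gamma(S)|-h(S)$ is nonnegative and submodular. For $p\neq q$ and $h_p\ge1$, we have $p\to q$ if and only if every set of slack zero that contains $q$ also contains $p$. This gives the first claim.

Suppose the double exchange violates the constraint of $S$. Neither single exchange does, so $k,q\in S$, $i,p\notin S$, and $\sigma(S)=1$. If $i\to q$ fails, some $T$ with $\sigma(T)=0$ contains $q$ but not $i$. Now $S\cup T$ contains $k$ but not $i$, and $S\cap T$ contains $q$ but not $p$. Both sets thus have positive slack, contradicting $\sigma(S\cup T)+\sigma(S\cap T)\le1$. The proof of $p\to k$ is symmetric.
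\end{proof}

\subsection{Matchings with Parity Constraints}

\begin{lemma}\label{lem:matching}
Suppose we are given integers $0\le a_i\le b_i\le m$, rationals $\alpha_i$ and $\pi_i\ge0$, a partition $N_0,\dots,N_r$ of $N$, bits $\chi_i$ for $i\in N_0$, and integers $K,k_1,\dots,k_r,o$. Consider the feasible vectors $h$ with
\[
a\le h\le b,\quad h(N)=K,\quad h(N_t)=k_t\ \ (t\ge1),\quad |\{i\in N_0: h_i\not\equiv\chi_i \bmod 2\}|=o.
\]
In polynomial time, we can find one that minimizes $\sum_i\alpha_ih_i+\sum_{i:h_i=b_i}\pi_i$, or decide that none exists.
\end{lemma}
\begin{proof}
Take the bipartite graph between $X(b)$ and the goods. An edge at slot $(i,j)$ costs $\alpha_i$, plus $\pi_i$ if $j=b_i$. Call $(i,j)$ \emph{optional} if $j>a_i$. Add the following vertices, with edges of cost zero. If a prescribed number of vertices is negative, no $h$ exists.
\begin{itemize}
\item Add $m-K$ vertices adjacent to all goods.
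\item For $t\ge1$, add $b(N_t)-k_t$ vertices adjacent to all optional slots of $N_t$.
\item For $i\in N_0$, form a clique from the optional slots of $i$, a new vertex $z_i$, and one more new vertex if $b_i\equiv\chi_i \bmod 2$.
\item Add $o$ vertices adjacent to all $z_i$.
\end{itemize}
In a perfect matching, let $h_i$ count the slots of $i$ that are matched to goods. For $i\in N_0$, the number of clique vertices not matched to goods is odd exactly if $h_i\not\equiv\chi_i$. So this is exactly when $z_i$ is matched outside its clique. Hence $h$ satisfies all constraints. Conversely, every such $h$ comes from a perfect matching that fills $X(h)$. Since $\pi\ge0$, this is a cheapest way to realize $h$, and its cost is the objective up to a constant. A minimum-cost perfect matching can be found in polynomial time~\cite{Schrijver}.
\end{proof}

\section{Equal Entitlements}\label{sec:main}

We maximize $\prod_iu_i$. We first remove the binary agents. Let $\bar s\ge1$ bound the finite ratios, choose an integer $S>n(2\bar sm)^n$, and change the low value of each binary agent from $0$ to $1/S$. This raises the product of any allocation by less than $2^{-n}$, while the original products are multiples of $2^{-n}$. So an optimum of the new instance is an optimum of the old one.

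From now on, all ratios are finite. An optimal solution then uses all $m$ goods and has positive utilities.

\subsection{Properties of an Optimal Solution}

Let $y$ be the largest utility of an agent with $\ell_i>0$, taken over all optimal solutions. Among the optimal solutions in which such an agent has utility $y$, fix one, $(h,\ell)$, that maximizes $\sum_is_ih_i$. If no optimal solution has a light good, put $y=1$ and maximize $\sum_is_ih_i$ over all optimal solutions. In either case $y\geq 1$ is a multiple of $1/2$, and the following hold.
\begin{itemize}
\item[(P1)] In no optimal solution does a bundle of value greater than $y$ contain a light good.
\item[(P2)] $u_i\ge y-1$ for all $i$. Otherwise we gain by moving a light good from a bundle of value $y$ to $i$.
\end{itemize}

A slot $(i,j)$ is \emph{red} if $s_ij\le y$, and \emph{blue} otherwise. A blue slot is \emph{late} if $s_i(j-1)>y$. We group the slots into classes and order the classes of each color, writing $\succ$ for ``better than''.
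\begin{itemize}
\item Red slots with the same ratio form a class. Larger ratios are better.
\item Late slots with the same index form a class. The other blue slots form classes according to index and ratio. Smaller indices are better. For equal indices, the late class is best, and the others follow by decreasing ratio.
\end{itemize}
Let $\last(p)$ be the class of $(p,h_p)$, and let $\nxt(q)$ be the class of $(q,h_q+1)$. By (P1), $s_ih_i\le y$ implies $u_i\le y$, and $s_ih_i>y$ implies $\ell_i=0$. By (P2), if $\nxt(q)$ is red, then
\begin{equation}\label{eq:lights}
\ell_q\ge u_q-y+s_q\ge s_q-1.
\end{equation}

A \emph{move} from $p$ to $q$ with $t\le\ell_q$ light goods replaces $(h_p,h_q,\ell_p,\ell_q)$ by $(h_p-1,h_q+1,\ell_p+t,\ell_q-t)$. Its \emph{factor} is the new value of $u_pu_q$ divided by the old one. The next lemma computes factors without regard to feasibility.

\begin{lemma}\label{lem:factors}
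Let $p\ne q$.
\begin{enumerate}
\item[(a)] If $\last(p)$ and $\nxt(q)$ are red and $s_q>s_p$, some move has factor greater than one.
\item[(b)] Suppose both are red, $s_p=s_q=s$, and $y\ge3$. The move with $t=\min(\ell_q,\floor s)\ge1$ shifts utility $\delta\in\{0,1/2,1\}$ from $p$ to $q$. Its factor is at least $\rho:=1-1/(y-1)^2$, with strict inequality unless $s$ is an integer.
\item[(c)] If both are blue and $j=h_q+1<h_p$, the move with $t=0$ has factor at least $(1+s_q/u_q)\,j/(j+1)>1$.
\item[(d)] If both are blue and $h_q+1=h_p$, the move with $t=\ell_q$ has factor $1+\ell_q(s_q-s_p)/(s_pu_q)$. This is at least one if $\nxt(q)\succeq\last(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\ell_q\ge\ceil{s_p}$, take $t=\ceil{s_p}\le s_q$. Neither agent loses, and the sum of their utilities increases. Otherwise, \eqref{eq:lights} gives $s_p-1/2\le s_q-1\le\ell_q<s_p$. So $\ell_q=s_p-1/2=s_q-1$ and $u_q=y-1$. The move with $t=\ell_q$ has factor $(1-\frac1{2u_p})\frac{y}{y-1}$. This exceeds one because $2u_p\ge(y-1)+3/2>y$.

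(b) We have $\delta=s-t$, and \eqref{eq:lights} gives $t\ge1$ and $\delta\le1$. The factor is $(1-\delta/u_p)(1+\delta/u_q)$, where $u_p,u_q\in[y-1,y]$. For $\delta=0$ it is one. For $\delta=1/2$ it is at least $1-\frac{3}{4y(y-1)}>\rho$. If $\delta=1$, then $s$ is an integer and $u_q=y-1$, so the factor is at least $\rho$.

(c) The factor is $(1+s_q/u_q)(1-1/h_p)$. Also $u_q<s_qj$, because $u_q\le y$ or $u_q=s_q(j-1)$.

(d) With $j=h_p$, the product changes from $s_pj\,u_q$ to $(s_p(j-1)+\ell_q)\,s_qj$, which gives the formula. If $\nxt(q)\succeq\last(p)$, then $s_q\ge s_p$, or $\nxt(q)$ is late and $\ell_q=0$.
\end{proof}

\begin{lemma}\label{lem:arcs}
Let $p\to q$.
\begin{enumerate}
\item[(a)] If $\last(p)$ and $\nxt(q)$ have the same color, then $\last(p)\succeq\nxt(q)$.
\item[(b)] If $\last(p)$ is red and $\nxt(q)$ is blue, then $h_q\ge1$.
\item[(c)] If $\last(p)$ is blue and $\nxt(q)$ is red, then $s_q(h_p-1)\le y$ and $s_p>s_q$.
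\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $\nxt(q)\succ\last(p)$. By Lemma~\ref{lem:factors}, a move improves the solution, except when both classes are blue, $h_q+1=h_p$, $s_q>s_p$, and $\ell_q=0$. In that case, the move has factor one, touches no bundle containing a light good, and increases $\sum_is_ih_i$. This contradicts the choice of $(h,\ell)$.

(b) If $h_q=0$, move with $t=\ell_q=u_q$. Then $q$ has utility $s_q>y\ge u_p$, and $p$ has utility at least $u_q$. This is an improvement.

(c) The move with $t=0$ has factor $(1+s_q/u_q)(1-1/h_p)\le1$. Hence $s_q(h_p-1)\le u_q\le y$.

Now suppose $s_p\le s_q$. Move with $t=\min(\ell_q,\floor{s_p})$, and put $\delta=s_p-t$. Agent $p$ loses $\delta$, and $q$ gains at least $\delta$. We have $u_q+\delta\le u_p$: if $t=\floor{s_p}$, then $\delta\le1/2$ and $u_q\le y<u_p$; if $t=\ell_q$, then $u_q+\delta\le s_q(h_q+1)\le y$. Since
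\[
(u_p-\delta)(u_q+\delta)-u_pu_q=\delta(u_p-u_q-\delta)\ge0,
\]
the new solution is optimal, and $\delta=0$ or $u_q+\delta=u_p$. In the first case, $p$ now holds light goods and has utility $u_p>y$. In the second case, $q$ has utility greater than $y$ but heavy value at most $y$, so she holds a light good. Both cases contradict (P1).
\end{proof}

The next lemma is the key step. It concerns two exchanges that cross between the colors in opposite directions.

\begin{lemma}\label{lem:cross}
Let $i\to k$ and $p\to q$. Suppose that $\nxt(q)\succeq\last(i)$ are red and $\nxt(k)\succeq\last(p)$ are blue. Then the two red classes are equal, and the two blue classes have the same index. Moreover, at most nine classes $B$ satisfy $\nxt(k)\succeq B\succeq\last(p)$.
\end{lemma}
\begin{proof}
The colors show that $i\ne p$ and $k\ne q$. Also $k\ne p$, since $\nxt(p)$ has a larger index than $\last(p)$. If $i=q$, or if the double exchange is infeasible, then Lemmas~\ref{lem:exchange} and~\ref{lem:arcs}(a) show that both pairs of classes are equal.

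So assume that the four agents are distinct and the double exchange is feasible. We can then combine a \emph{red move} from $i$ to $q$ with a \emph{blue move} from $p$ to $k$, and the factors multiply. The blue move from Lemma~\ref{lem:factors} has factor at least one. Hence $s_q=s_i=:s$ by Lemma~\ref{lem:factors}(a). From now on, the red move is that of Lemma~\ref{lem:factors}(b). Put $j=h_k+1\le h_p$. Lemma~\ref{lem:arcs} gives $j\ge2$, $s(h_p-1)\le y$, and $s_p>s$.

\emph{Case $j<h_p$.} We derive a contradiction. We have $3\le sj\le y<s_kj$, and hence $s_k\ge2$.

If $\ell_k=0$, the blue factor is at least $j^2/(j^2-1)$. Moreover $j\le y/s\le y-1$, and the last inequality is strict if $s$ is an integer. So the red factor exceeds $1-1/j^2$, and the two moves improve the solution.

If $\ell_k>0$, then after the two moves $k$ has a light good and utility $u_k+s_k\ge y+1$. Pass this good to $i$. This multiplies the utility of $k$ by at least $y/(y+1)$. Compared with the original solution, $u_iu_q$ is multiplied by
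\[
\Bigl(1+\frac{1-\delta}{u_i}\Bigr)\Bigl(1+\frac{\delta}{u_q}\Bigr)\ge1+\frac1y .
\]
The blue factor exceeds one, so we again have an improvement.

\emph{Case $j=h_p$.} We may assume that the blue classes differ. Put $x_k=s_k(j-1)$ and $x_p=s_p(j-1)$, so that $x_k>x_p\ge2$. Distinct non-late classes of index $j$ have distinct values of $s(j-1)$, and these values are multiples of $1/2$ that are at most $y$. It therefore suffices to show that $x_k-x_p\le1$ if $\ell_k>0$, and that $x_p\ge y-7/2$ if $\ell_k=0$.

Suppose $\ell_k>0$ and $x_k-x_p\ge3/2$. Then $x_k\le y-1$ and $x_p<y-2$, so $y>4$. The blue factor is
\[
1+\frac{\ell_k(x_k-x_p)}{x_pu_k}>1+\frac1{(y-2)y}=\frac1\rho ,
\]
and the two moves improve the solution.

Suppose $\ell_k=0$ and $x_p\le y-4$, so $y\ge6$. The blue move has factor one and leaves $p$ with utility $x_p$. After the red move, $i$ has a light good and utility at least $y-2$. Pass this good to $p$. The total factor is at least
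\[
\frac{y(y-2)}{(y-1)^2}\cdot\frac{y-3}{y-2}\cdot\frac{y-3}{y-4}=1+\frac4{(y-1)^2(y-4)}>1,
\]
a contradiction.
\end{proof}

\subsection{Interleaving the Two Orders}

Define a digraph on the classes with three kinds of arcs:
\begin{itemize}
\item an arc from each class to every worse class of the same color;
\item for each agent with slots of both colors, an \emph{own arc} from her red class to the class of her first blue slot;
\item an arc from $\last(p)$ to $\nxt(q)$ whenever $p\to q$.
\end{itemize}

\begin{lemma}\label{lem:components}
A strong component contains no own arc, at most one red class, and at most nine blue classes. Its blue classes all have the same index.
\end{lemma}
\begin{proof}
Call a red-to-blue arc $(R,B)$ and a blue-to-red arc $(B',R')$ a \emph{crossing} if $R'\succeq R$ and $B\succeq B'$. We claim that $(R,B)$ is then not an own arc, so that Lemma~\ref{lem:cross} applies. Suppose it is the own arc of agent $i$, whose first blue slot is $(i,J)$. Write $(B',R')=(\last(p),\nxt(q))$ with $p\to q$. Lemma~\ref{lem:arcs}(c) and $s_q\ge s_i$ give $s_i(h_p-1)\le y$ and $s_p>s_i$. Thus $h_p\le J$. As $(i,J)$ is not late, $B'\succ B$, a contradiction.

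By Lemma~\ref{lem:arcs}(a), no arc leads to a better class of the same color. So a component with more than one class contains both colors. Take a closed walk through all its arcs. List the color changes in cyclic order as $(R_1,B_1),(B_1',R_1'),(R_2,B_2),\dots$. Then $B_t\succeq B_t'$ and $R_t'\succeq R_{t+1}$.

The best red class $R$ of the component equals some $R_t'$. For such a $t$, the arcs $(R_t,B_t)$ and $(B_t',R_t')$ form a crossing. Hence the first is not an own arc, $R_t=R$, and so $R'_{t-1}=R$. Going backwards around the walk, we see that $R$ is the only red class and that no own arc occurs.

Finally, the best blue class is some $B_t$ and the worst is some $B'_{t'}$. The arcs $(R,B_t)$ and $(B'_{t'},R)$ form a crossing, and Lemma~\ref{lem:cross} gives the remaining claims.
\end{proof}

Call $\kappa\in\{0,\dots,m\}^N$ a \emph{cap} if $X(\kappa)$ is the union of an initial segment of the red classes and an initial segment of the blue classes. There are $O(nm)$ caps. Two distinct caps $\kappa\le\kappa'$ form a \emph{step} if
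\begin{itemize}
\item $X(\kappa')\setminus X(\kappa)$ consists of at most one red class and at most nine blue classes, and
\item every agent with a slot in this set has either only red slots or a single blue slot in it.
\end{itemize}

Let $K=h(N)$, and truncate the slot matroid to independent sets of size at most $K$. A vector $g\le\kappa$ is a \emph{$\kappa$-base} if $X(g)$ is a basis of $X(\kappa)$ in the truncated matroid. Equivalently, $g$ is maximal among the feasible vectors with $g\le\kappa$ and $g(N)\le K$.

\begin{lemma}\label{lem:chain}
There are caps $0=\kappa^0,\kappa^1,\dots,\kappa^d=(m,\dots,m)$ such that consecutive caps form a step and, for every $t$, the coordinatewise minimum $g^t=\min(h,\kappa^t)$ is a $\kappa^t$-base.
\end{lemma}
\begin{proof}
Order the strong components so that no arc goes backwards. The arcs of the first two kinds ensure that the union of the first $t$ components is $X(\kappa^t)$ for a cap $\kappa^t$. If a component contained a red and a blue slot of one agent, it would also contain her own arc. So Lemma~\ref{lem:components} shows that consecutive caps form steps.

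Suppose $g^t$ is not a $\kappa^t$-base. Then $g^t+e_q$ is feasible and has sum at most $K$ for some $q$ with $h_q<\kappa^t_q$. Augment $X(g^t+e_q)$ from $X(h)$ to an independent set of size $K$. This set misses exactly one slot of $X(h)$. That slot lies outside $X(\kappa^t)$ and belongs to some agent $p\ne q$. Hence $p\to q$, where $\last(p)$ lies outside $X(\kappa^t)$ and $\nxt(q)$ lies inside. This arc goes backwards, a contradiction.
\end{proof}

\subsection{Algorithm}

Suppose agent $i$ has $j$ heavy goods, and we add light goods as long as her utility stays at most $y$. The number of goods added and her resulting utility are
\[
\lambda_i(j)=\max(0,\floor{y-s_ij}),\qquad \beta_i(j)=s_ij+\lambda_i(j)>0.
\]
Let $c_i(j)=1$ if $\lambda_i(j)\ge1$ and $\beta_i(j)=y$, and let $c_i(j)=0$ otherwise. For a vector $g$, put
\[
L(g)=\sum_i\lambda_i(g_i),\qquad C(g)=\sum_ic_i(g_i),\qquad V(g)=\prod_i\beta_i(g_i).
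\]
Suppose $g$ is feasible and its \emph{excess} $E=L(g)+g(N)-m$ lies in $[0,C(g)]$. Taking one light good from each of $E$ agents with $c_i(g_i)=1$ gives a solution with product
\begin{equation}\label{eq:value}
V(g)\,(1-1/y)^{E}.
\end{equation}
We call it a \emph{completion} of $g$. By (P1) and (P2), each agent has $\ell_i=\lambda_i(h_i)$, or else $c_i(h_i)=1$ and $\ell_i=\lambda_i(h_i)-1$. So $(h,\ell)$ is a completion of $h$. In particular, $L(h)\le m+n$.

Say that $g$ \emph{dominates} $g'$ if $L(g)=L(g')$, $C(g)\ge C(g')$, and $V(g)\ge V(g')$.

\begin{lemma}\label{lem:step}
Given a step $(\kappa,\kappa')$ and a $\kappa$-base $g$, we can compute in polynomial time a list of $\kappa'$-bases such that every $\kappa'$-base $g'\ge g$ is dominated by a member of the list.
\end{lemma}
\begin{proof}
All $\kappa'$-bases have the same sum $K'$, which a bipartite matching computation gives. By the maximality of $g$, we can have $g_i'>g_i$ only if $g_i=\kappa_i<\kappa_i'$. Put all other agents in one group and fix their coordinates. Of the remaining agents, let $N_0$ contain those with red slots in the step; they have a common ratio $s$. Group the rest into $N_1,\dots,N_9$ by the class of their blue slot.

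Enumerate $g'(N_1),\dots,g'(N_9)$ and the number of $i\in N_0$ with $g_i'$ odd. These numbers also determine $g'(N_0)$.

When a blue slot is filled, the changes of $\lambda_i$ and $c_i$, and the factor by which $\beta_i$ changes, depend only on its class. Indeed, a non-late class fixes the ratio and the index. For the late class of index $j$, the changes are zero and the factor is $j/(j-1)$.

For $i\in N_0$, the parity of $g_i'$ determines $\beta_i(g'_i)\in\{y-1/2,y\}$, and $\lambda_i(g'_i)=\beta_i(g'_i)-sg_i'$. So the enumerated numbers determine $L(g')$ and $V(g')$. They also determine $C(g')$, except that we must subtract the number of $i\in N_0$ with $sg_i'=y$. This equality requires $g_i'=\kappa_i'$. We minimize the number of such agents by Lemma~\ref{lem:matching}, with total $K'$, $\alpha=0$, $\pi_i=1$ for $i\in N_0$ with $s\kappa_i'=y$, and all other $\pi_i$ zero.
\end{proof}

The algorithm tries all $y\in\{s_ij+l: i\in N,\ 0\le j\le m,\ 1\le l\le m\}$ and all $K\in\{0,\dots,m\}$. For each choice it runs the following steps, and it returns the best solution found.
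\begin{enumerate}
\item Create a table for each cap $\kappa$. It stores at most one $\kappa$-base for each pair of values $(L,C)$ with $0\le L-L(\kappa)\le m+n$. Initially, the only entry is $g=0$ for $\kappa=0$.
\item Process the caps by increasing $\kappa(N)$. For each stored $g$ and each step $(\kappa,\kappa')$, offer the list of Lemma~\ref{lem:step} to the table of $\kappa'$. For each pair $(L,C)$, keep a vector with the largest $V$.
\item Compute a completion, if one exists, of each vector stored for $(m,\dots,m)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tables have polynomial size, and all numbers have polynomial length. Every output is a solution. Consider the correct $y$ and $K$ and the chain of Lemma~\ref{lem:chain}. Since each $\lambda_i$ is nonincreasing,
\[
0\le L(g^t)-L(\kappa^t)=\sum_{i:h_i<\kappa_i^t}\bigl(\lambda_i(h_i)-\lambda_i(\kappa_i^t)\bigr)\le L(h)\le m+n.
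\]
So the table of $\kappa^t$ has a position for every vector that dominates $g^t$. We show by induction that it contains such a vector. This is clear for $t=0$.

Let $g$ be stored for $\kappa^t$ and dominate $g^t$. The set $D=X(g^{t+1})\setminus X(g^t)$ is disjoint from $X(\kappa^t)$. Both $X(g)$ and $X(g^t)$ are bases of $X(\kappa^t)$, and $X(g^t)\cup D$ is independent in the truncated matroid. Hence $X(g)\cup D$ is independent too. Thus $g'=g+g^{t+1}-g^t$ is a $\kappa^{t+1}$-base.

If $g_i'>g_i$, maximality forces $g_i=\kappa_i^t=g_i^t$. So passing from $g$ to $g'$ changes $L$ and $C$ by the same amounts, and $V$ by the same factor, as passing from $g^t$ to $g^{t+1}$. Therefore $g'$ dominates $g^{t+1}$, and Lemma~\ref{lem:step} completes the induction.

The last table thus contains a vector of sum $K$ that dominates $h$. It has the same excess as $h$, so it has a completion, and this completion is optimal by~\eqref{eq:value}.
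\end{proof}

\section{Arbitrary Entitlements and Bounded Ratios}\label{sec:weighted}

We now maximize $F(u)=\sum_iw_i\log u_i$. Binary agents are again allowed.

\subsection{Meeting Utility Targets}

The first lemma needs no bound on the ratios.

\begin{lemma}\label{lem:targets}
Given a half-integral instance and rational targets $\tau_i\ge0$, we can find a solution with $u\ge\tau$, or decide that none exists, in polynomial time.
\end{lemma}
\begin{proof}
Let $N_0$ be the set of agents with a finite non-integer ratio. Round $\tau_i$ up to a multiple of $1/2$ for $i\in N_0$, and up to an integer for all other agents. For a binary agent, fix $h_i=\tau_i$; if $\tau_i>m$, there is no solution.

For any other agent, it suffices to consider $h_i\le b_i=\min(m,\ceil{\tau_i/s_i})$. She then needs
\[
\max(0,\ceil{\tau_i-s_ih_i})=\tau_i-s_ih_i+\tfrac12\,[\tau_i-s_ih_i\notin\ZZ]+\pi_i\,[h_i=b_i]
\]
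light goods. Here brackets denote indicators, and $\pi_i=\max(0,-\ceil{\tau_i-s_ib_i})$. The first indicator equals one exactly if $i\in N_0$ and $h_i\not\equiv2\tau_i\bmod2$. Apply Lemma~\ref{lem:matching} with $N_1=N\setminus N_0$ and all values of $K,k_1,o$ to minimize the total number of goods needed. The targets can be met if and only if this minimum is at most $m$.
\end{proof}

By binary search, we can raise the utilities one agent at a time as far as possible. So in polynomial time we can test Pareto optimality, and we can replace any solution by a Pareto-optimal one in which nobody is worse off.

\subsection{Decomposition into Small Changes}

Let the integer $\Delta\ge2$ bound all finite ratios. Call $d\in(\frac12\ZZ)^N$ \emph{small} if it has at most $16\Delta$ nonzero entries and $\|d\|_1\le16\Delta^2$. A quantity \emph{conforms} to another if each of its nonzero coordinates has the sign of the corresponding coordinate of the other.

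\begin{lemma}\label{lem:decomposition}
Let $(h,\ell)$ and $(h',\ell')$ be Pareto-optimal solutions with utilities $u$ and $u'$. Then $u'-u$ is a sum of small vectors $d^1,\dots,d^r$ that conform to $u'-u$, such that each $u+d^t$ is the utility vector of a solution.
\end{lemma}
\begin{proof}
\emph{Pieces.} Consider an agent with finite ratio $s=s_i$, and let $(\eta,\xi)=(h_i'-h_i,\ell_i'-\ell_i)$. We split this pair into integer \emph{pieces}. Each piece conforms to $(\eta,\xi)$, and its utility change conforms to $s\eta+\xi$. By symmetry, assume $\eta\ge0$. If $\eta=0$ or $\xi\ge0$, use pieces $(1,0)$ and $(0,\pm1)$. Otherwise, remove pieces $(2,-2s)$ as long as $\eta\ge2$ and $\xi\le-2s$, and split the remainder as follows.
\begin{itemize}
\item If $\eta=0$, use pieces $(0,-1)$.
\item If $\eta=1$ and $\xi<-s$, use one piece $(1,-\ceil s)$ and pieces $(0,-1)$.
\item In all other cases, $-\xi\le\eta\floor s$. Use $\eta$ pieces $(1,-t)$ with $0\le t\le\floor s$.
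\end{itemize}
For a binary agent, use pieces $\pm(1,0)$.

Call the pieces $\pm(2,-2s)$ \emph{hinges} and the others \emph{simple}. A hinge leaves the utility unchanged and changes the number of goods by at most $2\Delta$. A simple piece changes the number of heavy goods by at most one, and it changes both the utility and the number of goods by at most $\Delta$.

\emph{Components.} Match $X(h)$ and $X(h')$ into the goods, and take the symmetric difference of the two matchings. Each slot that lies in exactly one of the two sets is the end of one alternating path. The other end is a good, or a slot that lies only in the other set. The paths are vertex-disjoint, so any collection of them can be switched in either matching.

Give each piece as many of these slots of its agent as its first coordinate has units. Join two pieces if a path connects their slots. Hinges have degree at most two, and simple pieces have degree at most one. So each component is a path or a cycle with at most two simple pieces. Applying any set of components to $(h,\ell)$ keeps the heavy vector feasible and the light vector nonnegative.

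\emph{Adjacent hinges have the same ratio.} Adjacent hinges have opposite signs; say $(-2,2s_p)$ at $p$ is joined to $(2,-2s_q)$ at $q$. Then $h-e_p+e_q$ is feasible and $\ell_q\ge2s_q$. If $s_q>s_p$, the move from $p$ to $q$ with $\ceil{s_p}\le s_q$ light goods is a Pareto improvement of $(h,\ell)$. If $s_p>s_q$, the symmetric argument improves $(h',\ell')$. Hence $s_p=s_q$.

It follows that all hinges of a component, except at most one, cancel in their effect on the total number of goods. So a component changes this number by at most $4\Delta$.

\emph{Groups.} If all agents are binary, every component by itself yields a solution, and we are done. Otherwise both solutions use exactly $m$ goods, so the changes of the components sum to zero. We can order them so that all partial sums lie in $(-4\Delta,4\Delta]$: choose a negative change when the current sum is positive, and a nonnegative one otherwise. If there are more than $8\Delta$ components, two of the first $8\Delta+1$ partial sums agree. This gives a group of at most $8\Delta$ components with total change zero. Remove it and repeat.

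Each resulting group yields a solution and contains at most $16\Delta$ simple pieces. Let $d^t$ be the utility change of the $t$-th group.
\end{proof}

\subsection{Algorithm}

To compare values of $F$ exactly, we use the following case of the theorem of Baker and W\"ustholz~\cite{BW}. For every $k$ there is a computable constant $\gamma_k$ with this property. If $A,B\ge3$, and $a_1,\dots,a_k\in[1,A]$ and $z_1,\dots,z_k\in[-B,B]$ are integers, then
\begin{equation}\label{eq:baker}
\sum_jz_j\log a_j=0\qquad\text{or}\qquad\Bigl|\sum_jz_j\log a_j\Bigr|\ge\exp\bigl(-\gamma_k(\log A)^k\log B\bigr).
\end{equation}
For fixed $k$, the sign of such a sum can therefore be computed in polynomial time, as observed by Etessami et al.~\cite{ESY}.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Scale the entitlements to integers. By Lemma~\ref{lem:targets}, we can test whether all utilities can be positive. If they cannot, every allocation is optimal. Otherwise, start with a Pareto-optimal solution with positive utilities $u$, and repeat the following round.

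Among the small $d$ for which the targets $u+d$ are positive and can be met, choose one that maximizes $F(u+d)$. If $F(u+d)=F(u)$, stop. Otherwise, pass to a Pareto-optimal solution with utilities at least $u+d$.

There are $(n\Delta)^{O(\Delta)}$ small vectors, and each comparison involves $O(\Delta)$ logarithms. So a round takes polynomial time.

Let $u^*$ be optimal. Apply Lemma~\ref{lem:decomposition} to $u$ and $u^*$, and drop the zero vectors. Then $r\le2\|u^*-u\|_1\le4\Delta m$. Each $u+d^t$ lies between $u$ and $u^*$ and is therefore positive. Since $F$ is separable and concave, and the $d^t$ conform to $u^*-u$,
\[
\sum_{t=1}^r\bigl(F(u+d^t)-F(u)\bigr)\ge F(u^*)-F(u).
\]
Thus each round closes at least a $1/(4\Delta m)$ fraction of the gap $F(u^*)-F(u)$, and the algorithm stops only at an optimum.

Initially, the gap is at most $w(N)\log(\Delta m)$. While it is positive, it is at least the gain of an improving small vector. By~\eqref{eq:baker}, this gain is at least $2^{-P}$, where $P$ is polynomial in the input size. Hence the number of rounds is polynomial.
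\end{proof}

\section{Arbitrary Entitlements and Unbounded Ratios}\label{sec:scheme}

\subsection{An Approximation Scheme}

We use the following result of Mulmuley et al.~\cite{MVV}. In a graph with polynomially bounded integer edge weights, a perfect matching of prescribed total weight can be found in randomized polynomial time if one exists. Two such weight functions can be prescribed at once by encoding them in a single one.

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Normalize $w(N)=1$ and put $f_i(v)=w_i\log v$. As before, we may assume that the optimum has positive utilities. Let $h^*$ be the heavy vector of an optimal solution.

\emph{Thresholds.} List the pairs $(i,v)$ with $i$ non-binary and $v=s_ij+l$, where $0\le j\le m$ and $1\le l\le m+1$. Sort them by decreasing gain $f_i(v)-f_i(v-1)$, which is infinite for $v=1$. By~\eqref{eq:baker}, this takes polynomial time.

Given $h^*$, it is optimal by concavity to allocate the light goods greedily. That is, we use the pairs $(i,s_ih_i^*+l)$ that lie in some prefix of the list. We may assume that this prefix contains all pairs with $v=1$, since an agent with $h_i^*=0$ must get a light good. Try all prefixes. Let $y_i\ge1$ be the largest $v$ of agent $i$ in the prefix, and put $x_i(j)=\max(0,y_i-s_ij)$. For the correct prefix, $\ell_i^*=\floor{x_i(h_i^*)}$ defines an optimal solution.

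Let $a_i$ be the least $j$ with $x_i(j)<m+1$, so that $a_i\le h_i^*$ for the correct prefix. Discard prefixes with some $a_i>m$. For a binary agent, set $s_i=y_i=a_i=1$ in these formulas and the following ones.

\emph{Slots.} Give slot $(i,j)$ the saving $\theta_{ij}=x_i(j-1)-x_i(j)\ge0$ and the profit
\[
\varphi_{ij}=f_i(\max(y_i,s_ij))-f_i(\max(y_i,s_i(j-1))).
\]
Let $D\supseteq X(a)$ be an independent set, and let $D_i$ be the set of indices of $i$'s slots in $D$. Define
\[
h_i=|D_i|,\qquad\ell_i=y_i-\sum_{j\in D_i}\theta_{ij}-\frac{o_i}2,
\]
where $o_i\in\{0,1\}$ makes $\ell_i$ an integer. The savings of $i$ sum to at most $y_i$, so $\ell_i\ge0$. Her utility is
\[
u_i=y_i-\frac{o_i}2+\sum_{j\in D_i}(s_i-\theta_{ij}).
\]
Here $s_i-\theta_{ij}$ is the length of the interval over which $\varphi_{ij}$ measures the increase of $f_i$. These intervals do not overlap and lie above $y_i$. Concavity therefore gives
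\begin{equation}\label{eq:relax}
f_i(u_i)\ge f_i(y_i-o_i/2)+\sum_{j\in D_i}\varphi_{ij}.
\end{equation}
For $D=X(h^*)$, we obtain $\ell=\ell^*$ and equality in~\eqref{eq:relax}. Indeed, the sum telescopes, and it is zero if $o_i=1$.

\emph{Matching.} Start with the graph between slots and goods. Call $(i,j)$ optional if $j>a_i$, and odd if $\theta_{ij}\notin\ZZ$. As in Lemma~\ref{lem:matching}, form a clique from the odd optional slots of $i$, a vertex $z_i$, and possibly one more vertex. Choose its parity so that $z_i$ must be matched outside the clique exactly if $o_i=1$. Add a pool of vertices adjacent to all goods, all optional slots that are not odd, and all $z_i$, and try all pool sizes. The sets of slots matched to goods in perfect matchings are then exactly the sets $D$ above.

An edge from an optional slot $(i,j)$ to a good gets size $1-\theta_{ij}$ and profit $\varphi_{ij}$. An edge from $z_i$ to the pool gets size $-1/2$ and profit $f_i(y_i-1/2)-f_i(y_i)$. All other edges get size and profit zero. Up to known constants, the total size is $h(N)+\ell(N)$, and the total profit is the sum of the right-hand sides of~\eqref{eq:relax}.

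By the choice of $a_i$, the sizes are multiples of $1/2$ of absolute value at most $m+1$. The profits are logarithms and hence polynomially bounded. Round each profit to a multiple of $\mu=\varepsilon/(4(m+n))$, with error at most $\mu$. For each total size that respects $h(N)+\ell(N)\le m$, and each total rounded profit, run the algorithm of~\cite{MVV}.

A matching has at most $m+n$ edges with nonzero profit. So, with probability at least $1/2$, the call with the totals of $X(h^*)$ gives a solution whose $F$-value is within $\varepsilon/2$ of the optimum. Evaluate all solutions found to within $\varepsilon/4$, and return the best. Its weighted NSW is at least $e^{-\varepsilon}\ge1-\varepsilon$ times the optimum.
\end{proof}

\subsection{What an Exact Algorithm Would Imply}

In the \emph{exact transversal basis} problem, we are given a bipartite graph between a set $N$ and a set $Q$ that can be matched completely. A basis is a set $B\subseteq N$ that can be matched perfectly to $Q$. We are also given positive integer sizes $w_i$ in unary, integer profits $p_i$ in binary, and a target $T$. The task is to maximize $p(B)$ over the bases with $w(B)=T$. Algebraic methods solve this in time polynomial in the magnitude of the profits. We know of no polynomial-time algorithm; see the discussion of optimization for exact matroid problems in~\cite{ERW}.

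\begin{proposition}\label{prop:barrier}
The exact transversal basis problem reduces in polynomial time to maximizing weighted NSW with personalized integer ratios.
\end{proposition}
\begin{proof}
We may assume that a basis of size $T$ exists, since the output can be checked. Let $W=w(N)$, $P=1+\sum_i|p_i|$, and $\mu=1/(12WP)$. The agents are $N$, with entitlements $w_i$. The goods are $Q$, heavy according to the graph, and $W-T$ further goods that are light for everyone. Let $s_i$ be an integer within one of
\[
w_i\exp\bigl(-1+(\Lambda+\mu p_i)/w_i\bigr),
\]
where $\Lambda$ is a sufficiently large constant multiple of $W\log(2WPm)$. These integers have polynomial length and can be computed in polynomial time.

Each agent with a heavy good contributes $\Lambda+O(w_i\log(2Wm))$ to $F$. Each other agent contributes at most $w_i\log m$. So an optimal solution gives one heavy good to each member of a basis $B$, and it has $W-T$ light goods.

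For $i\notin B$, put $\psi_i=\ell_i-w_i-w_i\log(\ell_i/w_i)$. This is zero for $\ell_i=w_i$. For all other integers it is at least $1/(6w_i)$, by convexity and evaluation at $w_i\pm1$. By the choice of $\Lambda$, up to an error of less than $\mu/3$, every solution of this form has
\[
F=|Q|\Lambda+\sum_{i\in N}(w_i\log w_i-w_i)+W-T+\mu\,p(B)-\sum_{i\in B}\ell_i-\sum_{i\notin B}\psi_i .
\]
The last two sums can both vanish if and only if $w(B)=T$. When they do not, they total at least $1/(6W)=2\mu P$, which outweighs all differences in profit and the errors. Hence an optimal solution has $w(B)=T$ and maximizes $p(B)$.
\end{proof}

\section{Conclusions}

For personalized 2-value instances, and unless $\mathrm P=\mathrm{NP}$, NSW can be maximized in polynomial time exactly when every admitted finite ratio is a multiple of $1/2$. For finite sets of ratios, the same border holds with arbitrary entitlements. Two questions remain.

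Can weighted NSW be maximized exactly when the half-integral ratios are unbounded? By Proposition~\ref{prop:barrier}, a positive answer would also give a polynomial-time algorithm for the exact transversal basis problem.

Can the running times be reduced? In particular, it would be interesting to know whether the exponent in Theorem~\ref{thm:weighted} can be made independent of $\Delta$.

\end{document}
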